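\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathcal I}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\fR}{\mathfrak R}
\newcommand{\pr}{{\rm pr}}

\begin{document}

\title{On reductions of non-regular dynamical Lagrangian distributions:
an O'Neill formula for arbitrary Young diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agrachev, Chtcherbakova and Zelenko found how the curvature of a regular
dynamical Lagrangian distribution changes under reduction by $s$ first
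integrals in involution, and showed that in the monotone increasing case it
does not decrease. Regularity excludes all proper sub-Riemannian structures.
We compute the change of the curvature for every monotone distribution with
ample Jacobi curves, with no assumption on ranks and no transversality
assumption on the integrals. The curvature of Agrachev, Barilari and Rizzi
increases by a non-negative form of rank at most $s$ on a canonical subspace
of codimension at most $s$. This subspace is optimal: on any other vector the
change can be any real number. For equiregular curves we write the increment
as an explicit sum of squares, for all Young diagrams and all $s$. We also give
an exact count of the focal points of the reduction in the same generality.
\end{abstract}

\section{Introduction}

All objects are $C^\infty$, and curves are defined on open intervals. We use
one letter for a quadratic form, its bilinear form and the corresponding
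self-adjoint operator.

\medskip
{\bf 1.1 Non-regular dynamical Lagrangian distributions.}
Let $\HH$ be a function on a symplectic manifold $(W,\sigma)$, with
$d\HH=\sigma(\cdot,\vec\HH)$, and let $\DD$ be a Lagrangian distribution on
$W$. Following \cite{ACZ}, we call $(\vec\HH,\DD)$ a {\sl dynamical Lagrangian
distribution}. Its {\sl Jacobi curve} at $\lambda\in W$ is the curve
$$J_\lambda(t)=e^{-t\vec\HH}_*\DD_{e^{t\vec\HH}\lambda}$$
of Lagrangian subspaces of $T_\lambda W$.

The velocity of a curve $\Lambda(\cdot)$ of Lagrangian subspaces is the
quadratic form $\dot\Lambda(t):v(t)\mapsto\sigma(\dot v(t),v(t))$, where
$v(t)\in\Lambda(t)$. The curve is {\sl regular} if this form is non-degenerate.
We call it {\sl monotone} if the form is non-negative for all $t$. In a chart,
$\Lambda(t)$ is the graph of a symmetric matrix $S_t$. The curve is {\sl ample}
at $\tau$ if $\det(S_t-S_\tau)$ has a zero of finite order at $t=\tau$. This
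order is the {\sl weight} at $\tau$.

\begin{ex}{\rm
Let $W=T^*M$, let $\DD$ be tangent to the fibers, and let $\HH$ be the
Hamiltonian of a sub-Riemannian metric on a bracket-generating distribution.
The Jacobi curves are monotone, and they are ample for generic $\lambda$
\cite{ABR}. They are regular only if the metric is Riemannian.} $\Box$
\end{ex}

The {\sl curvature form} $r$ used in \cite{ACZ} goes back to \cite{AG,AZ}. It
is defined for ample curves of locally constant weight. Agrachev, Barilari and
Rizzi \cite{ABR} attached to every monotone ample germ two quadratic forms
$\II$ and $\RR$ on the image $D$ of the velocity. In Example 1 the space $D$ is
the fiber of the sub-Riemannian distribution, and $\RR$ is the sub-Riemannian
curvature. Zelenko and Li \cite{ZL} assigned a Young diagram and a complete
system of curvature maps to monotone curves whose osculating spaces have
constant dimensions. For regular monotone curves the three notions of
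curvature agree. We shall see that $\II$ and $\RR$ always determine $r$.

\medskip
{\bf 1.2 Reduction and earlier results.}
Let $g_1,\dots,g_s$ be first integrals of $\HH$ in involution. The vectors
$\vec g_i(\lambda)$ span an isotropic subspace $\ell\subset T_\lambda W$. The
{\sl reduction} of a curve $\Lambda(\cdot)$ by an isotropic subspace $\ell$ is
\begin{equation}\label{red}
\ov\Lambda(t)=\bigl(\Lambda(t)\cap\ell^\angle+\ell\bigr)/\ell
\ \subset\ \ell^\angle/\ell,
\end{equation}
where $\angle$ denotes the skew-orthogonal complement. The invariants of the
reduced distribution at $\lambda$ are by definition those of
$\ov{J_\lambda}$ at $t=0$. We mark them with a bar.

For regular curves, under a non-degeneracy condition on $\ell$, Theorems 1 and
2 of \cite{ACZ} give a formula for $\ov r-r$ on the common domain
$\Lambda(0)\cap\ell^\angle$. If the velocity is positive definite, this
difference is non-negative and has rank at most $s$. This is a Hamiltonian
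version of O'Neill's formula \cite{ON}. Wilking's transversal Jacobi equation
\cite{W} covers in addition the times at which $\ell$ meets $\Lambda(t)$, and
Dur\'an and Vit\'orio \cite{DV} treat Finsler submersions. These results
concern regular curves.

In the non-regular case, Li and Zelenko \cite{LZ} expressed the curvature maps
of a corank one sub-Riemannian structure with a transversal symmetry through
the geometry of the quotient. Li \cite{Li} computed the reduced curvature for
several commuting transversal symmetries. In both papers the quotient is
Riemannian, so the reduced curve is regular. We know of no earlier formula or
inequality for general non-regular curves.

\medskip
{\bf 1.3 Outline of the results.}
In section 2 we treat an arbitrary monotone ample curve and an arbitrary
isotropic subspace $\ell$ of dimension $s$. Theorem \ref{main} gives a formula
for $\ov\RR$ on its whole domain. It singles out the {\sl horizontal subspace}
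$N\subset D$, of codimension at most $s$, on which $\ov\II=\II$. We prove that
\begin{itemize}
\item on $N$ the form $\ov\RR-\RR$ is non-negative and has rank at most $s$;
\item on any vector outside $N$ where this form is defined, it takes every real
value after a suitable reparametrization of the curve.
\end{itemize}
For regular curves $N$ is the whole common domain, and we recover the formula
of \cite{ACZ}. In general it is smaller, and the inequality of \cite{ACZ} fails
already for the Heisenberg group (Example \ref{heis}).

At generic times both curves have Young diagrams. Then $N=\bigoplus N_m$, where
$N_m$ consists of the vectors that belong to rows of length $m$ in both
diagrams. For $\xi=\sum\xi_m\in N$, Theorem \ref{oneill} gives
$$\ov\RR(\bar\xi)-\RR(\xi)=\frac34\sum_{j\ge1}\frac1{2j-1}
\bigl|\Theta_j\xi_{j-1}+2j\,\Theta_j\xi_j
-(2j-1)\,\pr_j\Theta_{j+1}\xi_j\bigr|^2 .$$
Here the linear maps $\Theta_j$ replace the O'Neill tensor, and $\pr_j$ are
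orthogonal projections. The form $r$ does not decrease on any $N_m$, but it can
decrease on their sum (Corollary \ref{corr} and Example \ref{exr}). For one
integral we also write out $\ov\RR-\RR$ on all vectors (Corollary \ref{one}).
We do not study the curvature maps of \cite{ZL} beyond the first column of the
diagram.

In section 3 we count the focal points of the reduction under the same
hypotheses. That section adapts a known index argument.

\section{Curvature of the reduction}

{\bf 2.1 Curvature forms of an ample curve.}
Let $\Lambda(\cdot)$ be a curve of Lagrangian subspaces of a symplectic space
$\Sigma$, ample at $0$, and put $\Lambda=\Lambda(0)$. A Lagrangian complement
$\Delta$ to $\Lambda$ identifies $\Sigma$ with
$\Lambda\oplus\Lambda^*=\{(p,x)\}$ so that
$$\sigma\bigl((p,x),(\tilde p,\tilde x)\bigr)=\la p,\tilde x\ra-\la\tilde p,x\ra,
\qquad \Lambda(t)=\{(p,-S_tp)\},\qquad S_0=0 .$$
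The velocity is $\dot S_t$. The projection $\pi(p,x)=x$ does not depend on
$\Delta$. For small $t\ne0$ let $h_t:\Lambda^*\to\Lambda(t)$ be the inverse of
$\pi|_{\Lambda(t)}$, and put $Q_t=S_t^{-1}$. Then $h_t\zeta=(-Q_t\zeta,\zeta)$,
so that
\begin{equation}\label{sh}
\sigma(l,h_t\zeta)=\la p,\zeta\ra+Q_t(x,\zeta)\qquad\text{for } l=(p,x).
\end{equation}
A change of $\Delta$ adds a constant form to $Q_t$.

Suppose that the curve is monotone. The space
$D={\rm Im}\,\dot S_0\subset\Lambda^*$ is Euclidean, with
$|\dot S_0v|^2=\la\dot S_0v,v\ra$. By the Cauchy--Schwarz inequality the sets
$$\Lambda_j=\{p\in\Lambda:\ \la\dot S_tp,p\ra=O(t^{2j})\},\qquad j\ge0,$$
are subspaces. Let $F_j\subset\Lambda^*$ be the annihilator of $\Lambda_j$.
Then $F_0=0$ and $F_1=D$. The next lemma is a version of the asymptotics in
\cite{ABR}.

\begin{lemma}\label{flag}
Let the curve be monotone and ample at $0$. Then $F_j=\Lambda^*$ for large $j$.
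For $\zeta\in F_i$ and $\tilde\zeta\in F_j$ the function
$t^{i+j-1}Q_t(\zeta,\tilde\zeta)$ extends smoothly to $t=0$. Its values at $0$
define a positive definite scalar product on
${\rm gr}\,\Lambda^*=\bigoplus_jF_j/F_{j-1}$.
\end{lemma}

{\bf Proof.} A non-zero vector lying in all $\Lambda_j$ would make the least
eigenvalue of $S_t/t\ge0$, and hence $\det S_t$, vanish to infinite order. So
$\Lambda_j=0$ for large $j$. Take a basis $e_a$ of $\Lambda$ and integers
$w_a\ge0$ such that $\Lambda_j={\rm span}\{e_a:w_a\ge j\}$. Put
$\delta_t={\rm diag}(t^{w_a})$. By the Cauchy--Schwarz inequality,
$\dot S_t=\delta_tM_t\delta_t$ with $M_t\ge0$ smooth. Therefore
$$S_t=t\,\delta_tG_t\delta_t,\qquad G_t=\int_0^1\delta_uM_{tu}\delta_u\,du .$$

If $\la G_0p,p\ra=0$, then $M_0\delta_up=0$ for all $u$. So $M_0$ kills the
component $p_j$ of $p$ of each weight $j$. The non-negative function
$\la M_tp_j,p_j\ra$ then vanishes at $0$, and so it is $O(t^2)$. This gives
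$p_j\in\Lambda_{j+1}$, that is, $p_j=0$. Thus $G_0>0$.

Now $Q_t=t^{-1}\delta_t^{-1}G_t^{-1}\delta_t^{-1}$. For $\zeta\in F_i$ the
vector $t^{i-1}\delta_t^{-1}\zeta$ is polynomial in $t$, and its value at $0$
represents the class of $\zeta$ in $F_i/F_{i-1}$. The lemma follows. $\Box$

\medskip
In particular $F_j=\{\zeta:Q_t(\zeta)=O(t^{1-2j})\}$ for $j\ge1$, so the flag
does not depend on $\Delta$. The forms $\II$ and $\RR$ of \cite{ABR} are
defined by
\begin{equation}\label{IR}
Q_t(\xi)=\frac1t\,\II(\xi)+{\rm const}-\frac t3\,\RR(\xi)+O(t^2),
\qquad \xi\in D .
\end{equation}

We recall the definition of $r$, which does not need monotonicity. Let
$Q_t\sim\sum Z_it^i$ be the Laurent expansion. The {\sl derivative subspace}
$\Lambda^\circ(0)$ is the unique $\Delta$ for which $Z_0=0$. One defines
$\Lambda^\circ(\tau)$ in the same way. Regard the velocities of $\Lambda(\cdot)$
and $\Lambda^\circ(\cdot)$ at $0$ as maps $\Lambda\to\Lambda^\circ(0)$ and
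$\Lambda^\circ(0)\to\Lambda$. The {\sl curvature operator} $R_\Lambda$ is minus
their composition, and $r(v)=\la\dot S_0R_\Lambda v,v\ra$.

\begin{proposition}\label{rR}
If the curve is ample and has constant weight near $0$, then
\begin{equation}\label{Rop}
R_\Lambda=-\Bigl(Z_1+\sum_{i\ne0}Z_i\dot S_0Z_{-i}\Bigr)\dot S_0 .
\end{equation}
If it is also monotone, then
\begin{equation}\label{rform}
r(v)=\tfrac13\,\RR(\xi,\ \xi+2\,\II\xi),\qquad \xi=\dot S_0v .
\end{equation}
\end{proposition}

{\bf Proof.} If $\kappa$ is the weight, then $(t-\tau)^\kappa(S_t-S_\tau)^{-1}$
is smooth in $(t,\tau)$. Hence
$(S_t-S_\tau)^{-1}\sim\sum Z_i(\tau)(t-\tau)^i$ with smooth coefficients, and
$$\Lambda^\circ(\tau)=\{(p,x):\ p=-Z_0(\tau)(x+S_\tau p)\}.$$
Take $\Delta=\Lambda^\circ(0)$. Then $Z_0(0)=0$ and
$R_\Lambda=-\dot Z_0(0)\dot S_0$. The free terms of the identity
$$\partial_\tau(S_t-S_\tau)^{-1}=(S_t-S_\tau)^{-1}\dot S_\tau(S_t-S_\tau)^{-1}$$
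at $\tau=0$ give $\dot Z_0-Z_1=\sum Z_i\dot S_0Z_{-i}$. This proves
(\ref{Rop}).

In the monotone case $\dot S_0Z_i|_D$ is the self-adjoint operator of the form
$Z_i|_D$. By (\ref{IR}) it equals $0$ for $i<-1$, $\II$ for $i=-1$, and
$-\RR/3$ for $i=1$. This gives (\ref{rform}). $\Box$

\medskip
{\bf 2.2 The reduced curve.}
Let the curve be monotone and ample at $0$, and let $\ell\subset\Sigma$ be any
isotropic subspace of dimension $s$. Put
$$\ell_j=\{l\in\ell:\pi l\in F_j\},\qquad\text{so that }\ell_0=\ell\cap\Lambda .$$
Let $s'=s-\dim\ell_0$. Choose vectors $l_k\in\ell_{d_k}$, $1\le k\le s'$, such
that for each $j\ge1$ those with $d_k=j$ give a basis of $\ell_j/\ell_{j-1}$.
We call $d_k$ the {\sl depth} of $l_k$. Define the $s'\times s'$ matrix
\begin{equation}\label{C}
(C_t)_{ik}=\sigma(l_i,h_t\pi l_k).
\end{equation}

We have $\ov\Lambda(0)\cong(\Lambda\cap\ell^\angle)/\ell_0$. So each $\zeta$ in
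the annihilator $\ell_0^\perp\subset\Lambda^*$ defines by restriction an
element $\bar\zeta\in\ov\Lambda(0)^*$. The map $\zeta\mapsto\bar\zeta$ is onto,
and its kernel is $\pi\ell$.

\begin{proposition}\label{schur}
Near $0$ the curve $\ov\Lambda(\cdot)$ is smooth and monotone, and it is ample
at $0$. For suitable complements $\Delta$, $\ov\Delta$ and all
$\zeta\in\ell_0^\perp$,
\begin{equation}\label{krein}
\ov Q_t(\bar\zeta)=Q_t(\zeta)-\sum_{i,k}(C_t^{-1})_{ik}\,
\sigma(l_i,h_t\zeta)\,\sigma(l_k,h_t\zeta).
\end{equation}
The space $\ov F_j$ is the image of $F_j\cap\ell_0^\perp$.
\end{proposition}

{\bf Proof.} The span of the $l_k$ is isotropic and meets $\Lambda$ trivially,
so we can take $\Delta$ containing it. Split the coordinates as
$p=(p^0,p^1,p^2)$ and $x=(x^0,x^1,x^2)$, in such a way that $\ell_0$ is the
$p^0$-space and the $l_k$ form the standard basis of the $x^1$-space. Then
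$\ell^\angle=\{x^0=0,\ p^1=0\}$, and $(p^2,x^2)$ are coordinates on
$\ell^\angle/\ell$.

For small $t\ne0$ the matrix $S_t/t$ is positive definite, with least
eigenvalue bounded below by a power of $|t|$. For such $t$ the reduced curve is
given by
$$\ov S_t=S_t^{22}-S_t^{20}(S_t^{00})^{-1}S_t^{02},
\qquad 0<\ov S_t/t\le S^{22}_t/t .$$
The entries of $\ov S_t$ tend to zero. They are quotients of smooth functions
by $\det S^{00}_t$, which has a zero of finite order. Hence they extend
smoothly by $\ov S_0=0$, in agreement with (\ref{red}) at $t=0$. Moreover,
$$\la\dot{\ov S}_tp^2,p^2\ra=\la\dot S_tp,p\ra\ge0
\quad\text{for } p=\bigl(-(S_t^{00})^{-1}S_t^{02}p^2,\,0,\,p^2\bigr).$$

The formula for the inverse of a block matrix gives
$\ov Q_t=Q_t^{22}-Q_t^{21}(Q_t^{11})^{-1}Q_t^{12}$. In view of (\ref{sh}) this
is (\ref{krein}). Since $0<t\ov Q_t\le tQ_t^{22}$, the reduced curve is ample.

Finally, represent $\bar\zeta\ne0$ by $\zeta\in F_j\cap\ell_0^\perp$ with the
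least possible $j$. The classes of $\zeta$ and of the $\pi l_k$ in
${\rm gr}\,\Lambda^*$ are then linearly independent. By Lemma \ref{flag} and
(\ref{krein}), $t^{2j-1}\ov Q_t(\bar\zeta)$ has a positive limit. Thus
$\bar\zeta\in\ov F_j\setminus\ov F_{j-1}$. $\Box$

\medskip
{\bf 2.3 The general formula and the horizontal subspace.}
Put $D^\ell=D\cap\ell_0^\perp$. By Proposition \ref{schur}, the map
$\xi\mapsto\bar\xi$ sends $D^\ell$ onto $\ov D$. For $\xi\in D^\ell$ define a
matrix $A(t)$ and a vector $b(t)$ by
$$A(t)_{ik}=t^{d_i+d_k-1}\sigma(l_i,h_t\pi l_k),\qquad
b(t)_k=t^{d_k}\sigma(l_k,h_t\xi).$$
By Lemma \ref{flag} and (\ref{sh}) they are smooth at $0$. Write
$$A(t)=A_0+tA_1+t^2A_2+O(t^3),\qquad b(t)=b_0+tb_1+t^2b_2+O(t^3).$$
The vectors $b_i$ depend linearly on $\xi$. The matrix $A_0$ is the Gram matrix
of the classes of the $\pi l_k$ in ${\rm gr}\,\Lambda^*$, so it is positive
definite.

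\begin{theorem}\label{main}
Let $\Lambda(\cdot)$ be monotone and ample at $0$, and let $\ell$ be any
isotropic subspace of dimension $s$. For $\xi\in D^\ell$ put $c=A_0^{-1}b_0$.
Then
\begin{align}
\II(\xi)-\ov\II(\bar\xi)&=\la A_0c,c\ra,\label{dI}\\
\ov\RR(\bar\xi)-\RR(\xi)&=3\bigl\la A_0^{-1}(b_1-A_1c),\,b_1-A_1c\bigr\ra
+6\la b_2,c\ra-3\la A_2c,c\ra .\label{dR}
\end{align}
The set $N=\{\xi\in D^\ell:\ov\II(\bar\xi)=\II(\xi)\}$ is a subspace of
codimension at most $s$ in $D$, and it has the following properties.
\begin{enumerate}
\item[\rm(a)] On $N$ one has
$\ov\RR(\bar\xi)-\RR(\xi)=3\la A_0^{-1}b_1,b_1\ra$. This form is non-negative
and has rank at most $s-\dim(\ell\cap\Lambda)$.
\item[\rm(b)] Let $\xi\in D^\ell\setminus N$. For the curves
$t\mapsto\Lambda(t+\eps t^3)$, $\eps\in\mathbb R$, the number
$\ov\RR(\bar\xi)-\RR(\xi)$ takes every real value.
\end{enumerate}
\end{theorem}

{\bf Proof.} Put $e(t)=b(t)-A(t)c=t(b_1-A_1c)+O(t^2)$. By (\ref{krein}),
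$$tQ_t(\xi)-t\ov Q_t(\bar\xi)=\la A^{-1}b,b\ra
=\la A^{-1}e,e\ra+2\la b,c\ra-\la Ac,c\ra .$$
Comparing the coefficients of $1$ and $t^2$ with (\ref{IR}), we obtain
(\ref{dI}) and (\ref{dR}). Since $A_0>0$, the set $N$ is cut out of $D^\ell$ by
the $s'$ linear equations $c=0$. The codimension of $D^\ell$ in $D$ is at most
$s-s'$. This gives the bound on the codimension of $N$, and also (a).

By (\ref{IR}), the substitution $t\mapsto t+\eps t^3$ preserves $\II$ and
replaces $\RR$ by $\RR+3\eps\II$. The same holds for the reduced curve. So
$\ov\RR(\bar\xi)-\RR(\xi)$ changes by $-3\eps\la A_0c,c\ra$, which proves (b).
$\Box$

\begin{remark}{\rm
If $\ell\cap\Lambda=0$, then $\ov S_t=S_t^{22}$, and the proof of (\ref{krein})
needs only that both curves be ample. Thus (\ref{Rop}) and (\ref{krein}) give
the reduced curvature operator for ample curves of constant weight and of any
signature.

Suppose in particular that the curve is regular, of any signature. Take all
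$d_k=1$, and let $a_k(t)\in\Lambda(t)$ satisfy $\dot a_k\equiv l_k$ modulo
$\Lambda(t)$. We have
$tQ_t=\dot S_0^{-1}-\frac t2\dot S_0^{-1}\ddot S_0\dot S_0^{-1}+O(t^2)$. For
$\xi=\dot S_0v$ this gives
$$(A_0)_{ik}=\sigma(l_i,a_k(0)),\qquad (b_0)_k=\sigma(v,l_k),\qquad
(b_1)_k=-\tfrac12\sigma(\ddot a_k(0),v).$$
If $\det A_0\ne0$, the proof of (\ref{dR}) applies unchanged. For
$v\in\Lambda\cap\ell^\angle$ it yields the formula for the curvature forms in
\cite[Theorem 1]{ACZ}.} $\Box$
\end{remark}

{\bf 2.4 Explicit formulas for equiregular curves.}
Call a monotone ample curve {\sl equiregular} if the spaces $F_j$, constructed
at the time $t$, have dimensions independent of $t$. Such a curve has constant
weight, by the proof of Lemma \ref{flag}. When $\dot S_t$ has constant rank,
the condition $\la\dot S_tp,p\ra=O(t^{2j})$ is equivalent to
$\dot S_tp=O(t^j)$. Then $F_j=\sum_{i\le j}{\rm Im}\,S_0^{(i)}$ is the
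projection of the $j$th osculating space. So our definition agrees with those
of \cite{ZL,ABR}, and a monotone ample curve is equiregular near each time in
an open dense set.

We use the normal moving frames of \cite[Theorem 1]{ZL}, written as in
\cite[Section 4]{BR}. For an equiregular curve they provide a Euclidean space
with an orthogonal splitting $U=\bigoplus_{m\ge1}U_m$, where $\dim U_m$ is the
number of rows of length $m$ in the Young diagram. Let
$U^j=\bigoplus_{m\ge j}U_m$, and let $\Pi_j$ be the orthogonal projection onto
$U^j$. There are linear coordinates $p_j(l,t),x_j(l,t)\in U^j$, $j\ge1$, of
vectors $l\in\Sigma$, depending smoothly on $t$, such that
$$\sigma(l,\tilde l)=\sum_j\bigl(\la p_j,\tilde x_j\ra-\la\tilde p_j,x_j\ra\bigr),
\qquad\Lambda(t)=\{l:\ x_j(l,t)=0\text{ for all }j\ge1\},$$
and such that for each fixed $l$, with the notation $x_0=p_1$,
\begin{equation}\label{struct}
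\dot x_j=\Pi_jx_{j-1},\qquad
\dot p_j=-p_{j+1}-\sum_{i\ge1}\fR_{ji}(t)x_i,\qquad \fR_{ji}=\fR_{ij}^* .
\end{equation}
Conversely, every such system defines an equiregular curve in its space of
solutions. We call this curve {\sl flat} if all $\fR_{ji}$ vanish.

In these coordinates $F_j=\{x:x_i=0\text{ for }i>j\}$, and $x_1$ identifies $D$
isometrically with $U$. We put $\fR=\fR_{11}(0)$, and we omit the argument $t$
when $t=0$.

Let $P_i(u)$ be the Legendre polynomials on $[0,1]$, normalized by $P_i(0)=1$.
We write $(\cdot,\cdot)$ for the scalar product of $L^2([0,1];U)$. With
$P_{-1}=-1$, one has for $i,j\ge1$
$$\int_0^1P_{i-1}^2=\frac1{2i-1},\qquad
(2i-1)\int_u^1P_{i-1}=\frac{P_i(u)-P_{i-2}(u)}2,$$
$$\beta_{ij}:=(-1)^{j-1}P_{i-1}^{(j-1)}(0)=\frac{(i+j-2)!}{(j-1)!\,(i-j)!}
\qquad(\beta_{ij}=0\text{ for }j>i).$$
Let $\mathcal P=\bigoplus_iP_{i-1}U^i$. This is the space of polynomials whose
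$U_m$-component has degree less than $m$ for each $m$. For $w\in U^j$ put
$$f_j[w]=\sum_{i\ge j}(2i-1)\beta_{ij}P_{i-1}\Pi_iw,\qquad
\varphi_j[w](u)=\int_u^1f_j[w].$$
Then
\begin{align}
(f_j[w],f)&=(-1)^{j-1}\la w,f^{(j-1)}(0)\ra&&\text{for }f\in\mathcal P,
\label{repr}\\
\varphi_1[\xi]&=\tfrac12(P_m+P_{m-1})\xi&&\text{for }\xi\in U_m.\label{phi1}
\end{align}
The expansion of $Q_t$ in a normal frame was studied in \cite{ABR}. We need it
in the following form, which makes all the $A_i$ and $b_i$ in Theorem
\ref{main} explicit.

\begin{lemma}\label{expand}
Let the curve be equiregular. Let $l=(p,x)$ with $x\in F_d$, and let
$\zeta\in F_e$, where $d,e\ge1$. Then
\begin{multline*}
t^{d+e-1}\sigma(l,h_t\zeta)=t^{d+e-1}\sum_j\la p_j,\zeta_j\ra
+\sum_{i,j\ge1}t^{d+e-i-j}\bigl(f_i[x_i],f_j[\zeta_j]\bigr)\\
-t^2\bigl(\fR\,\varphi_d[x_d],\varphi_e[\zeta_e]\bigr)+O(t^3).
\end{multline*}
\end{lemma}

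{\bf Proof.} For any $\zeta\in\Lambda^*$ put
$\delta_t\zeta=(t^{j-1}\zeta_j)_j$, $f_\zeta=\sum f_j[\zeta_j]$ and
$\varphi_\zeta=\sum\varphi_j[\zeta_j]$. Rescale the coordinates of
$h_t\delta_t\zeta$ by $X_j(u)=t^{1-j}x_j(tu)$ and $Y_j(u)=t^jp_j(tu)$. With
$X_0=Y_1$ we obtain the boundary value problem
$$X_j'=\Pi_jX_{j-1},\quad Y_j'=-Y_{j+1}-\sum_it^{i+j}\fR_{ji}(tu)X_i,\quad
X_j(0)=\zeta_j,\quad X_j(1)=0\quad(j\ge1).$$
For $f\in\mathcal P$ the derivative of $\sum_j(-1)^{j-1}\la X_j,f^{(j-1)}\ra$
equals $\la X_0,f\ra$. By (\ref{repr}) this gives
\begin{equation}\label{X0}
(X_0,f)=-(f_\zeta,f),\qquad f\in\mathcal P .
\end{equation}
For $t=0$ the equations imply $X_0\in\mathcal P$, so $X_0=-f_\zeta$ and
$X_1=\varphi_\zeta$. In particular the problem is uniquely solvable at $t=0$.
Hence its solution is smooth in $t$.

Let $\tilde X$ be the solution for $t=0$ with data $\tilde\zeta$. Integrate the
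identity
$$\frac d{du}\sum_j\la Y_j,\tilde X_j\ra
=\la X_0,\tilde X_0\ra-\sum_{i,j}t^{i+j}\la\fR_{ji}(tu)X_i,\tilde X_j\ra$$
over $[0,1]$. The left side gives $tQ_t(\delta_t\zeta,\delta_t\tilde\zeta)$.
Using (\ref{X0}) on the right side, we get
$$tQ_t(\delta_t\zeta,\delta_t\tilde\zeta)=(f_\zeta,f_{\tilde\zeta})
-t^2(\fR\varphi_\zeta,\varphi_{\tilde\zeta})+O(t^3).$$
Apply this to the vectors $(t^{d-i}x_i)_i$ and $(t^{e-j}\zeta_j)_j$, and use
(\ref{sh}). $\Box$

\medskip
Taking $d=e=1$, we recover the formulas of \cite{ABR}:
\begin{equation}\label{abr}
\II=\sum_j(2j-1)\Pi_j,\qquad
\RR(\xi)=\frac{3m}{4m^2-1}\la\fR\xi,\xi\ra\quad\text{for }\xi\in U_m .
\end{equation}
Thus $U_m$ is the eigenspace of $\II$ with eigenvalue $m^2$.

Assume now that $\ell\cap\Lambda=0$. Define the {\sl vertical spaces}
$$V_j=\{x_j(l):l\in\ell_j\}\subset U^j,\qquad j\ge1,$$
so that $V_j\cong\ell_j/\ell_{j-1}$. Let $\pr_j$ be the orthogonal projection
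onto $V_j$. Since $V_1=D\cap\pi\ell$, the operator $\dot S_0$ maps
$\Lambda\cap\ell^\angle$ onto $V_1^\perp$. The reduced velocity is the
restriction of $\dot S_0$, so $\xi\mapsto\bar\xi$ identifies $V_1^\perp$
isometrically with $\ov D$.

For $\xi\in U$ orthogonal to all the $V_i$, define $\Theta_j\xi\in V_j$ by
\begin{equation}\label{theta}
\la\Theta_j\xi,x_j(l)\ra=\la\xi,x_{j-1}(l)\ra\qquad\text{for all }l\in\ell_j .
\end{equation}
This is consistent: if $x_j(l)=0$, then $l\in\ell_{j-1}$ and the right side
vanishes.

\begin{theorem}\label{oneill}
Let $\Lambda(\cdot)$ and $\ov\Lambda(\cdot)$ be equiregular, and let
$\ell\cap\Lambda=0$. Then $\ov U{}^j$ is the orthogonal complement of $V_j$ in
$U^j$, and
$$N=\Bigl(\sum_jV_j\Bigr)^\perp=\bigoplus_mN_m,\qquad N_m=U_m\cap\ov U_m .$$
For $\xi=\sum\xi_m$ with $\xi_m\in N_m$, and with $\xi_0=0$, one has
\begin{equation}\label{ON}
\ov\RR(\bar\xi)-\RR(\xi)=\frac34\sum_{j\ge1}\frac1{2j-1}
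\bigl|\Theta_j\xi_{j-1}+2j\,\Theta_j\xi_j
-(2j-1)\,\pr_j\Theta_{j+1}\xi_j\bigr|^2 .
\end{equation}
\end{theorem}

{\bf Proof.} {\bf a)} Construct $\ell_j(t)$ and $V_j(t)$ at each time $t$ near
$0$. By Proposition \ref{schur},
$\dim\ell_j(t)=\dim F_j(t)-\dim\ov F_j(t)$ is constant. So these spaces depend
smoothly on $t$. Take a smooth section $l(t)\in\ell_j(t)$, and differentiate
the identities $x_i(l(t),t)=0$, $i>j$. By (\ref{struct}),
\begin{equation}\label{shift}
\dot l\in\ell_{j+1},\qquad x_{j+1}(\dot l)=-\Pi_{j+1}x_j(l).
\end{equation}
Hence $\Pi_iV_j\subset V_i$ for $i\ge j$, at all times near $0$. In particular
$\sum V_j$ is invariant under all the $\Pi_i$, and the spaces
$U^j\cap V_j^\perp$ decrease with $j$.

{\bf b)} By a), the $s$ polynomials $\psi_k=f_{d_k}[x_{d_k}(l_k)]$ lie in the
$s$-dimensional space $\mathcal V=\bigoplus_jP_{j-1}V_j$. By Lemma
\ref{expand} their Gram matrix is $A_0$, so they form a basis of $\mathcal V$.
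The same lemma gives $(b_0)_k=(\psi_k,f_1[\xi])$. Therefore the right side of
(\ref{dI}) is the squared norm of the projection of $f_1[\xi]$ onto
$\mathcal V$:
$$\II(\xi)-\ov\II(\bar\xi)=\sum_j(2j-1)|\pr_j\xi|^2 .$$
Thus $N=(\sum V_j)^\perp$, and by a) this is the direct sum of the spaces
$U_m\cap V_m^\perp$. Further, $\ov\II=\sum(2j-1)(\Pi_j-\pr_j)$, where
$\Pi_j-\pr_j$ are decreasing orthogonal projections. Comparing with (\ref{abr})
for the reduced curve, we get $\ov U{}^j=U^j\cap V_j^\perp$. Hence
$U_m\cap\ov U_m=U_m\cap V_m^\perp$.

{\bf c)} Fix $\xi\in N_m$. Extend it to a smooth section
$\xi(t)\in U^m\cap V_m(t)^\perp$, and put $\eta=-\dot\xi(0)\in U^m$. We claim
that
\begin{equation}\label{arith}
\la\Theta_j\xi,w\ra=\la\Theta_{m+1}\xi+(m+1-j)\eta,\ w\ra
\qquad\text{for }w\in V_j,\ 1\le j\le m+1 .
\end{equation}
For $j=m+1$ there is nothing to prove. Let $j\le m$, and take a section
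$l(t)\in\ell_j(t)$ with $x_j(l(0))=w$. By a) we have
$\la\xi(t),x_j(l(t),t)\ra=0$. Differentiation at $0$ gives
$$-\la\eta,w\ra+\la\xi,x_j(\dot l)\ra+\la\xi,x_{j-1}(l)\ra=0 .$$
By (\ref{theta}) and (\ref{shift}) this means that
$\la\Theta_j\xi,w\ra=\la\Theta_{j+1}\xi,\Pi_{j+1}w\ra+\la\eta,w\ra$. Since
$\Theta_{m+1}\xi\in U^{m+1}$ and $\eta\in U^m$, the claim follows by descending
induction on $j$. For $j=m$ it gives
\begin{equation}\label{eta}
\pr_m\eta=\Theta_m\xi-\pr_m\Theta_{m+1}\xi .
\end{equation}

{\bf d)} Let $l_k$ have depth $j$, and put $w=x_j(l_k)$. By Lemma \ref{expand},
$(b_1)_k$ equals $\la x_0(l_k),\xi\ra$ if $j=1$, and
$(f_{j-1}[x_{j-1}(l_k)],f_1[\xi])$ if $j>1$. In both cases (\ref{repr}),
(\ref{phi1}) and (\ref{theta}) give
$$(b_1)_k=\tfrac12(\beta_{m+1,j}+\beta_{mj})\la\Theta_j\xi,w\ra .$$
Now use (\ref{arith}) and the identity
$(m+1-j)(\beta_{m+1,j}+\beta_{mj})=2m\beta_{mj}$. We obtain
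$$(b_1)_k=(\psi_k,\Phi),\qquad
\Phi=\tfrac12(P_m+P_{m-1})\Theta_{m+1}\xi+mP_{m-1}\eta\in\mathcal P ;$$
for $j>m+1$ both sides vanish. By (\ref{eta}) the projection of $\Phi$ onto
$\mathcal V$ is
\begin{equation}\label{proj}
\tfrac12P_m\Theta_{m+1}\xi
+\tfrac12P_{m-1}\bigl(2m\,\Theta_m\xi-(2m-1)\pr_m\Theta_{m+1}\xi\bigr).
\end{equation}

For a general $\xi=\sum\xi_m\in N$, the number $\la A_0^{-1}b_1,b_1\ra$ is
therefore the squared norm of the sum of the polynomials (\ref{proj}) built
from the $\xi_m$. Collecting the coefficients of each $P_{j-1}$ and applying
Theorem \ref{main}(a), we get (\ref{ON}). $\Box$

\medskip
We next return to the curvature form of \cite{ACZ}.

\begin{corollary}\label{corr}
Under the hypotheses of Theorem \ref{oneill}, let $v\in\Lambda\cap\ell^\angle$
and $\xi=\dot S_0v$. If $\xi\in N_m$, then
$$\ov r(v)-r(v)=\frac{2m^2+1}3\bigl(\ov\RR(\bar\xi)-\RR(\xi)\bigr)\ge0
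\qquad\text{and}\qquad\la\ov\fR\bar\xi,\bar\xi\ra\ge\la\fR\xi,\xi\ra .$$
If $\xi\notin N$, then $\ov r(v)-r(v)$ takes every real value on the family of
curves $t\mapsto\Lambda(t+\eps t^3)$.
\end{corollary}

{\bf Proof.} On $N_m$ both $\II$ and $\ov\II$ act as multiplication by $m^2$.
So the first statement follows from (\ref{rform}) and (\ref{abr}). The
reparametrization adds $\eps\la(\II+2\II^2)\xi,\xi\ra$ to $r(v)$, and
$\II+2\II^2=\sum\kappa_j\Pi_j$ with universal constants $\kappa_j>0$. Hence it
adds $-\eps\sum\kappa_j|\pr_j\xi|^2$ to $\ov r(v)-r(v)$. $\Box$

\medskip
Now let $\ell=\mathbb Rl$, where $l$ has depth $m$. If $m=1$, then
$N=V_1^\perp$ and (\ref{ON}) determines all of $\ov\RR$. Suppose that $m\ge2$.
Under the hypotheses of Theorem \ref{oneill} the depth is constant. By
(\ref{struct}) the coordinates of $l$ then have the form
$$x_m=y,\qquad x_{m-1}=\dot y+z,\qquad x_{m-2}=\ddot y+\dot z+w,$$
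with $y(t)\in U_m$, $z(t)\in U_{m-1}$ and $w(t)\in U_{m-2}$. Here $U_0=0$ and
$\Pi_0={\rm Id}$. Normalize $l$ by $|y(0)|=1$.

\begin{corollary}\label{one}
In this situation, for every $\xi\in U$,
$$\ov\RR(\bar\xi)-\RR(\xi)=\frac3{2m-1}
\bigl\la m\dot y-(2m-1)\la y,\dot y\ra y+\tfrac12z,\ \xi\bigr\ra^2
+\frac32\la y,\xi\ra\la\nu,\xi\ra-3\alpha\la y,\xi\ra^2,$$
where
\begin{align*}
\nu&=m\ddot y+\frac{2(m-1)\dot z+w}{2m-3}
+\Bigl(\frac{\Pi_{m-2}-\Pi_m}{2m-3}-\frac{\Pi_m-\Pi_{m+2}}{2m+1}\Bigr)\fR y,\\
\alpha&=\frac{4(m-1)^2|\dot y|^2+2(2m-1)(m-2)\la y,\ddot y\ra+|z|^2}{4(2m-3)}
-\frac{(2m-1)\la\fR y,y\ra}{2(2m+1)(2m-3)} .
\end{align*}
\end{corollary}

{\bf Proof.} Put $\gamma_{ni}=(n+i-1)\beta_{ni}$. Then
$\gamma_{n-1,i}=(n-i)\beta_{ni}$, and hence
$$\gamma_{ni}\gamma_{nj}-\gamma_{n-1,i}\gamma_{n-1,j}
=(i+j-1)(2n-1)\beta_{ni}\beta_{nj}.$$
Summing, we get
$(f_i[e],f_j[\tilde e])=\gamma_{ni}\gamma_{nj}\la e,\tilde e\ra/(i+j-1)$ for
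$e,\tilde e\in U_n$. With $\beta=\beta_{mm}$ we also have
$\varphi_m[y]=\frac\beta2(P_m-P_{m-2})y$. Lemma \ref{expand} and (\ref{phi1})
now give
\begin{align*}
b_0&=(2m-1)\beta\la y,\xi\ra,& b_1&=\beta\la m\dot y+\tfrac12z,\xi\ra,&
b_2&=\tfrac14\beta\la\nu,\xi\ra,\\
A_0&=(2m-1)\beta^2,& A_1&=(2m-1)\beta^2\la y,\dot y\ra,& A_2&=\beta^2\alpha .
\end{align*}
It remains to substitute these values into (\ref{dR}). $\Box$

\medskip
{\bf 2.5 Dynamical Lagrangian distributions and examples.}
Applying the above to $J_\lambda$ and to
$\ell={\rm span}(\vec g_1(\lambda),\dots,\vec g_s(\lambda))$, we obtain the
following statement.

\begin{theorem}\label{dyn}
Let $g_1,\dots,g_s$ be first integrals of $\HH$ in involution. Suppose that the
Jacobi curve $J_\lambda$ of $(\vec\HH,\DD)$ is monotone and ample at $0$. Then
the reduced curvature at $\lambda$ is defined, and it is given by (\ref{dR}).
On the horizontal subspace, which has codimension at most $s$, it exceeds the
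original curvature by a non-negative form of rank at most $s$. If both Jacobi
curves are equiregular and $\ell\cap\DD_\lambda=0$, this form is (\ref{ON}).
\end{theorem}

Only the isotropy of $\ell$ is used. So the theorem also applies to the
quotient of a sub-Riemannian manifold by a free and proper action of any group
of isometries. One takes a covector $\lambda$ annihilating the orbit, and takes
for $\ell$ the tangent space to the orbit of $\lambda$.

Every pair $(\Lambda(\cdot),\ell)$ occurs in Theorem \ref{dyn}, up to a flat
direct summand of rank one. To see this, take
$W=\Sigma\times\{(p_0,q_0):p_0>0\}$, $\HH=p_0^2/2$,
$\DD=\Lambda(q_0)\oplus\mathbb R\partial_{p_0}$, the integrals
$\sigma(\cdot,l)$ for $l\in\ell$, and a point with $(p_0,q_0)=(1,0)$. Thus the
horizontal subspace is optimal for dynamical Lagrangian distributions as well.

\begin{ex}\label{heis}{\sl (The Heisenberg group)} {\rm
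Let $\HH=\frac12\bigl(\lambda_1^2+(\lambda_2+q_1\lambda_3)^2\bigr)$ on
$T^*\mathbb R^3$, and let $g=\lambda_2$. Consider the extremal
$\lambda=(1,0,0)$, $q=(a+t,0,0)$, where $a\ne0$. Put
$$x_2=q_1\delta q_2-\delta q_3,\quad x_1=(\delta q_2,\delta q_1),\quad
p_1=(\delta\lambda_2+q_1\delta\lambda_3,\ \delta\lambda_1),\quad
p_2=-\delta\lambda_3 .$$
The equations in variations become (\ref{struct}) with all $\fR_{ji}=0$. So the
Jacobi curve is flat, with rows of lengths $2$ and $1$, and $r=\RR=0$.

For $l=a^{-1}\partial_{q_2}$ we have $m=2$, $y=1+t/a$ and $z=0$. Corollary
\ref{one} gives $\ov\RR(\bar\xi)=-2/a^2$ for a unit vector $\xi\in U_2$. This
agrees with the Gaussian curvature of the quotient, which is the Grushin plane
$dq_1^2+q_1^{-2}dq_3^2$. The reduced curve is regular, so $\ov r=\ov\RR$.
Therefore the inequality $\ov r\ge r$ fails on the common domain.} $\Box$
\end{ex}

\begin{ex}\label{exr}{\sl (The form $r$ can decrease on $N$)} {\rm
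Take the flat curve with $U_2={\rm span}(e_1,e_2)$ and $U_1=\mathbb Re_3$,
where the $e_i$ are orthonormal. Let $l$ be the solution with $y=e_1+te_2$ and
$z=e_3$. Then $N={\rm span}(e_2,e_3)$ and $r=\RR=0$. For
$\xi=\dot S_0v=\mu_2e_2+\mu_3e_3$, formulas (\ref{ON}) and (\ref{rform}) give
$$\ov\RR(\bar\xi)=\bigl(2\mu_2+\tfrac12\mu_3\bigr)^2,\qquad
\ov r(v)=\bigl(2\mu_2+\tfrac12\mu_3\bigr)\bigl(6\mu_2+\tfrac12\mu_3\bigr).$$
The second form is indefinite. So in Corollary \ref{corr} the spaces $N_m$
cannot be replaced by their sum.} $\Box$
\end{ex}

\section{Focal points of the reduction}

Let $\Lambda(\cdot)$ be monotone and ample at every point of $[0,T]$. By
Proposition \ref{schur} the same is true of $\ov\Lambda(\cdot)$. The number of
times focal to $0$, counted with multiplicity, is
$$\#{\rm foc}\,\Lambda=\sum_{0<t\le T}\dim\bigl(\Lambda(t)\cap\Lambda\bigr).$$
The map $h_t$ and the matrix $C_t$ of (\ref{C}) are defined at every non-focal
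time $t\ne0$. We denote by ${\rm ind}_\pm$ the indices of inertia.

For curves with positive definite velocity, focal points of the reduction are
compared with those of the curve in \cite[Theorem 3]{ACZ}. The term
$\dim(\ell\cap\Lambda(t))$ below appears in Lytchak's work \cite{Ly} on
Wilking's equation. For related formulas involving the Maslov index, see
\cite{JP,V}. The following proof carries these ideas over to monotone ample
curves.

\begin{theorem}\label{focal}
For any isotropic subspace $\ell$ of dimension $s$ and all small $\eps>0$,
$$\#{\rm foc}\,\ov\Lambda+\sum_{0<t\le T}\dim\bigl(\ell\cap\Lambda(t)\bigr)
-\#{\rm foc}\,\Lambda={\rm ind}_-\,C_{T+\eps}.$$
In particular the left side lies between $0$ and $s-\dim(\ell\cap\Lambda)$.
\end{theorem}

{\bf Proof.} Consider the Lagrangian subspace
$\Gamma=\Lambda\cap\ell^\angle+\ell$. The natural map
$\Lambda(t)\cap\Gamma\to\ov\Lambda(t)\cap\ov\Lambda(0)$ is onto, and its kernel
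is $\Lambda(t)\cap\ell$. So the left side equals
\begin{equation}\label{jumps}
\sum_{0<\tau\le T}\bigl(\dim(\Lambda(\tau)\cap\Gamma)
-\dim(\Lambda(\tau)\cap\Lambda)\bigr).
\end{equation}

Fix $\tau\in[0,T]$, and choose $\Delta$ transversal to $\Lambda$, $\Gamma$ and
$\Lambda(\tau)$. Then $\Gamma=\{(p,-Bp)\}$, and $\Lambda(t)=\{(p,-S_tp)\}$ for
$t$ near $\tau$. For small $t-\tau\ne0$ the matrix $(S_t-S_\tau)/(t-\tau)$ is
positive definite. Hence $S_t$ and $S_t-B$ are non-degenerate for such $t$. As
$t$ passes $\tau$, their positive indices increase by
$\dim(\Lambda(\tau)\cap\Lambda)$ and $\dim(\Lambda(\tau)\cap\Gamma)$
respectively. In particular all the sums above are finite.

By (\ref{sh}), the bilinear form $\sigma(l,h_t\pi\tilde l)$ on $\Gamma$ has the
matrix $BS_t^{-1}B-B$. Its kernel contains $\Gamma\cap\Lambda$, and the $l_k$
span a complement to this subspace. So its negative index is
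${\rm ind}_-C_t$. The matrix
$\left(\begin{smallmatrix}S_t&B\\B&B\end{smallmatrix}\right)$ is congruent both
to $(S_t-B)\oplus B$ and to $S_t\oplus(B-BS_t^{-1}B)$. Therefore
$${\rm ind}_-C_t={\rm ind}_+(S_t-B)-{\rm ind}_+S_t+{\rm ind}_+B .$$
Thus (\ref{jumps}) is the sum of the jumps of ${\rm ind}_-C_t$ on $(0,T]$.
Finally, $C_t>0$ for small $t>0$, because $A_0>0$. $\Box$

\begin{corollary}
Let the Jacobi curves of $(\vec\HH,\DD)$ be monotone and ample along a segment
of a trajectory. Let $g_1,\dots,g_s$ be first integrals in involution such that
${\rm span}(\vec g_1,\dots,\vec g_s)\cap\DD=0$ along the segment. Then the
reduction increases the number of points focal to the initial point by at least
$0$ and at most $s$.
\end{corollary}

\begin{remark}{\rm
Transversality is needed here along the whole segment, even for regular curves,
and \cite[Theorem 3]{ACZ} should be read with this hypothesis. For example, a
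uniformly rotating line in a symplectic plane has infinitely many focal times,
while its reduction by any line has none. The middle term in Theorem
\ref{focal} accounts for the difference.} $\Box$
\end{remark}

\end{document}
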